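# The exact critical mass for trapped Gaussian solutions of the (2+1)-dimensional nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact Gaussian solution of the nonlinear Schrödinger equation (NLSE) in $2+1$ dimensions, with arbitrary nonlinearity exponent $\kappa$, in the confining potential of Cooper, Khare, Charalampidis, Dawson and Saxena. Their variational and numerical study pointed to a critical mass for stability. We determine this mass $M^*(\kappa)$ exactly, in terms of the largest eigenvalues of two explicit matrices. We prove that the solution is orbitally stable below $M^*$ and unstable above it, under the full nonlinear dynamics. The first instability changes from translational to width type at exactly one exponent $\kappa_c$, and $1+\sqrt2<\kappa_c<5/2$. For $\kappa\ge\kappa_c$ the solution is also unstable at $M^*$ itself. Every mass $M\le3$ is stable for all $\kappa$, but the prediction of Derrick's theorem that every $M<\pi$ is stable is false. An appendix extends the threshold to arbitrary dimension and to other ground state profiles.

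## 1. Introduction

The NLSE with an external potential describes trapped Bose–Einstein condensates and guided optical beams. Exact solutions can be produced by choosing the wavefunction first and then solving for the potential [2]. Whether the resulting state is stable is a separate question, which has been studied for several families [1, 3–5].

Cooper, Khare, Charalampidis, Dawson and Saxena [1] treated a Gaussian in two dimensions. From Derrick's theorem [6] and a four collective coordinate (4CC) approximation they obtained two critical masses,

$$
M_{\rm t}=\pi\Big[\frac{(1+\kappa)^2}{\kappa}\Big]^{1/\kappa},\qquad
M_{\rm w}=\pi\Big[\frac{2(1+\kappa)^3}{\kappa(1+\kappa^2)}\Big]^{1/\kappa},\tag{1.1}
$$

for translations and for changes of width. These curves cross at $\kappa=1+\sqrt2$, and both stay above $\pi$. A numerical Bogoliubov–de Gennes (BdG) analysis in [1] placed the onset of instability below both curves. The later papers [4, 5] apply variational and numerical methods to other profiles. To our knowledge, the true threshold for the Gaussian has not been determined analytically, and its nonlinear stability has not been proved.

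Here we settle the stability question for every $\kappa>0$ and every mass other than the threshold. We also settle it at the threshold when the width mode comes first. The main observation is that the second variation of the energy factors through a binomial matrix. This makes the threshold explicit, and it yields a monotonicity property that decides which mode becomes unstable first.

Several of the tools are standard. The passage from a positive second variation to stability is the method of Weinstein [7] and of Grillakis, Shatah and Strauss [8]. The link between negative directions and growing modes goes back to work such as [9], and a general passage to nonlinear instability without a potential is given in [10]. We give a direct argument of Chetaev type. The Birman–Schwinger operator of a one-dimensional oscillator with a Gaussian perturbation was studied in [11]. At the threshold we use a criterion of Ohta [12] and a positivity theorem of Askey and Gasper [13].

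Section 2 introduces the model and states the result. Section 3 derives the critical mass, and Sec. 4 treats the nonlinear dynamics on both sides of it. Section 5 deals with the crossover and Sec. 6 with the threshold itself. Section 7 discusses particular values of $\kappa$, and Sec. 8 concludes. No simulations are used: all decimals are evaluations of closed-form expressions.

## 2. The model and main result

After a rescaling that sets the attractive coupling and the width to one, the equation of [1] reads

$$
i\psi_t+\nabla^2\psi+|\psi|^{2\kappa}\psi=V\psi,\qquad V=r^2+\phi^{2\kappa},\qquad \phi=Ae^{-r^2/2},\tag{2.1}
$$

on $\mathbb R^2$, with polar coordinates $(r,\alpha)$. It has the exact solution $e^{-2it}\phi$, of mass $M=\pi A^2$. The potential is held fixed when this solution is perturbed.

### 2.1 Conserved quantities

Let $\Sigma=\{\psi\in H^1: r\psi\in L^2\}$, with its natural norm $\|\cdot\|$. Equation (2.1) is locally well posed in $\Sigma$, and a solution continues as long as its norm stays bounded [14, Sec. 9.2]. It conserves

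$$
N[\psi]=\int|\psi|^2,\qquad E[\psi]=\int|\nabla\psi|^2+V|\psi|^2-\frac{|\psi|^{2\kappa+2}}{\kappa+1}.
$$

Put $\operatorname{dist}(\psi)=\inf_\vartheta\|\psi-e^{i\vartheta}\phi\|$. The exact solution is *orbitally stable* if, for each $\varepsilon>0$, all data sufficiently close to $\phi$ give global solutions with $\operatorname{dist}(\psi(t))<\varepsilon$ for all $t\ge0$. Otherwise it is *orbitally unstable*.

### 2.2 The stability diagram

Set $p=1/(1+\kappa)$ and $q=1-p$. For $\ell=0$ (width) and $\ell=1$ (translation), define

$$
T^{(\ell)}_{jk}=\sum_{n\ge1-\ell}\frac1{n+\ell/2}\binom{n+\ell}{j+\ell}\binom nk\,p^{j+k+\ell}q^{2n-j-k},\qquad j,k\ge0.\tag{2.2}
$$

Each entry is an elementary function of $\kappa$ (Appendix B). We show below that $T^{(\ell)}$ is compact and self-adjoint for the norm $|x|^2=\sum_k\beta_kx_k^2$, where $\beta_k=\binom{k+\ell}{k}$. Let $\lambda_\ell(\kappa)$ be its largest eigenvalue, and put

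$$
M^*(\kappa)=\pi\Big[\frac{2(1+\kappa)}{\kappa\,\max(\lambda_0,\lambda_1)}\Big]^{1/\kappa}.\tag{2.3}
$$

**Theorem.** *Let $\kappa>0$.*

1. *If $M<M^*$, the exact solution is orbitally stable. If $M>M^*$, it has an exponentially growing BdG mode and is orbitally unstable.*
2. *There is a unique $\kappa_c$ such that $\lambda_1>\lambda_0$ for $\kappa<\kappa_c$ and $\lambda_0>\lambda_1$ for $\kappa>\kappa_c$. It satisfies $1+\sqrt2<\kappa_c<5/2$.*
3. *If $\kappa\ge\kappa_c$, the exact solution is orbitally unstable at $M=M^*$.*
4. *For all $\kappa$ we have $3<M^*<\min(M_{\rm t},M_{\rm w})$. For $\kappa\ge16$ we have $M^*<\pi$, and $(M^*/\pi)^\kappa\sim2/\log\kappa$ as $\kappa\to\infty$.*

## 3. The critical mass

### 3.1 The second variation

The functional $S=E-2N$ is $C^2$ on $\Sigma$, and $\phi$ is a critical point. For real $u,v$,

$$
S[\phi+u+iv]-S[\phi]=\langle\mathcal Lu,u\rangle+\langle Hv,v\rangle+o(\|u+iv\|^2),\tag{3.1}
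$$

where $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing and

$$
H=-\nabla^2+r^2-2,\qquad \mathcal L=H-2\kappa A^{2\kappa}e^{-\kappa r^2}.
$$

The BdG equations are $u_t=Hv$, $v_t=-\mathcal Lu$.

Let $X$ be the space of real $u\in\Sigma$ with $\langle u,\phi\rangle=0$. On $X$ the form $\langle Hu,u\rangle$ is equivalent to $\|u\|^2$. Since $\Sigma$ embeds compactly in $L^2$, the Birman–Schwinger supremum

$$
\Lambda=\sup_{u\in X\setminus\{0\}}\frac{\int e^{-\kappa r^2}u^2}{\langle Hu,u\rangle}\tag{3.2}
$$

is attained. Both forms are diagonal in the angular Fourier modes. Replacing a mode $\ell\ge2$ by $\ell=1$, with the same radial factor, keeps the numerator and lowers the denominator. Hence $\Lambda=\max(\Lambda_0,\Lambda_1)$, where $\Lambda_\ell$ is the supremum within mode $\ell$.

### 3.2 Width and translational matrices

Put $s=r^2$ and $\sigma=s/p$. For $\ell=0,1$, expand in Laguerre polynomials:

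$$
u=\phi\,r^\ell F\cos\ell\alpha,\qquad F=\sum_nc_nL_n^{(\ell)}(s)=\sum_kx_kL_k^{(\ell)}(\sigma).
$$

The condition $u\in X$ requires $c_0=0$ when $\ell=0$. The $n$th term of the first expansion is an eigenfunction of $H$ with eigenvalue $4n+2\ell$. Up to a common factor, orthogonality gives

$$
\langle Hu,u\rangle=4\sum_n(n+\ell/2)\beta_nc_n^2,\qquad \int e^{-\kappa r^2}u^2=p^{\ell+1}|x|^2.\tag{3.3}
$$

The two expansions are related by the multiplication formula [15, Sec. 18.18]

$$
L_n^{(\ell)}(p\sigma)=\sum_k\binom{n+\ell}{k+\ell}p^kq^{n-k}L_k^{(\ell)}(\sigma).\tag{3.4}
$$

It says that $x=B^*c$, where $B^*$ is the adjoint, for the weights $\beta$, of the binomial matrix

$$
(Bx)_n=\sum_k\binom nkp^kq^{n-k}x_k .
$$

Let $R$ be multiplication by $1/(n+\ell/2)$, taken to be zero when $n=\ell=0$. By (3.3),

$$
4\Lambda_\ell/p=p^\ell\|B^*R^{1/2}\|_{\rm op}^2=\|p^\ell B^*RB\|_{\rm op}.
$$

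The operator $p^\ell B^*RB$ is compact and nonnegative, and its matrix is (2.2). Thus $\lambda_\ell=4\Lambda_\ell/p$, and (2.3) is the condition $2\kappa A^{2\kappa}\Lambda=1$. We have obtained

$$
\min_{u\in X\setminus\{0\}}\frac{\langle\mathcal Lu,u\rangle}{\langle Hu,u\rangle}=1-\Big(\frac M{M^*}\Big)^\kappa.\tag{3.5}
$$

All entries of $T=T^{(\ell)}$ are positive. By the Perron–Frobenius theorem, $\lambda_\ell$ is simple and has a positive eigenvector $x$. The maximizer in mode $\ell$ has coefficients

$$
c=p^\ell RBx/\lambda_\ell,\qquad\text{so that } c_n>0 \text{ for all } n\ge1-\ell.\tag{3.6}
$$

This explains the position of the curves (1.1). An infinitesimal translation has $\ell=1$ and only $c_0\ne0$, and gives the trial value $2p$ for $\lambda_1$. An infinitesimal stretching has $\ell=0$ and only $c_1\neq0$, and gives $p^2+q^2$ for $\lambda_0$. Inserted in (2.3), these values yield exactly $M_{\rm t}$ and $M_{\rm w}$. By (3.6), neither trial function is a maximizer. Hence $M^*<\min(M_{\rm t},M_{\rm w})$.

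### 3.3 Upper and lower bounds

For a bounded sequence $x$, put $y=Bx$. Then

$$
(Tx)_j=\sum_{n\ge1-\ell}\binom{n+\ell}{j+\ell}p^{j+\ell}q^{n-j}\frac{y_n}{n+\ell/2}.\tag{3.7}
$$

Taking $x\equiv1$ gives the row sums $\rho_j$. Using $\binom{n+\ell}{j+\ell}=\frac{n+\ell}{j+\ell}\binom{n+\ell-1}{j+\ell-1}$ and the negative binomial series, we find

$$
\ell=0:\quad\rho_0=\log(1+\kappa),\quad\rho_j=\frac1j\ \ (j\ge1);\qquad\qquad \ell=1:\quad\rho_j\le\frac2{2j+1}.\tag{3.8}
$$

**Lemma 1.** *Let $x$ be nonnegative and nonincreasing. Then so is $y=Bx$, and $(Tx)_j$ is nonincreasing for $j\ge1-\ell$. If $\ell=0$ and $\kappa\ge e-1$, then also $(Tx)_0\ge(Tx)_1$.*

*Proof.* Consider Bernoulli trials with success probability $p$. Then $y_n$ is the mean of $x$ evaluated at the number of successes in $n$ trials, so $y$ is nonincreasing.

For $j\ge1-\ell$, the number $p(Tx)_j$ is the mean of $y_n/(n+\ell/2)$ when $n+\ell+1$ is the time of the $(j+\ell+1)$th success. This time increases with $j$, so the mean is nonincreasing.

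For $\ell=0$, the coefficients in

$$
(Tx)_0-(Tx)_1=\sum_{n\ge1}q^{n-1}\Big(\frac qn-p\Big)y_n
$$

are nonnegative for $n\le\kappa$ and negative afterwards. The sum is therefore at least $y_{\lfloor\kappa\rfloor}(\rho_0-\rho_1)$, which is nonnegative when $\kappa\ge e-1$. ∎

Let $T^{[K]}$ be the block $0\le j,k\le K$ of $T$. Let $\widehat T^{[K]}$ be the same block with its last column replaced by the tail sums $\sum_{k\ge K}T_{jk}$.

**Lemma 2.**

(a) *We have $\lambda_0\le\max(1,\log(1+\kappa))$ and $\lambda_1\le2$.*

(b) *The largest eigenvalue of $T^{[K]}$ lies between $\lambda_\ell-1/(K+1)$ and $\lambda_\ell$. In particular, if $T^{[K]}\xi\ge c\,\xi$ for a positive vector $\xi$, then $\lambda_\ell\ge c$.*

(c) *If $K\ge1$ and $\widehat T^{[K]}\xi\le c\,\xi$ for a positive nonincreasing vector $\xi$, then $\lambda_\ell\le c$.*

*Proof.* By the Schur test, $Tx\le cx$ for a positive sequence $x$ implies $\lambda_\ell\le c$. The choice $x\equiv1$ and (3.8) give (a). The same choice bounds the norm of the block $j,k>K$ by $1/(K+1)$. The norm of a nonnegative operator is at most the sum of the norms of its two diagonal blocks, which gives (b).

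For (c), extend $\xi$ by $\xi_k=\xi_K$ for $k>K$. The rows $j\le K$ of $T\xi\le c\xi$ hold by assumption. For $j>K$, Lemma 1 gives $(T\xi)_j\le(T\xi)_K\le c\xi_K$. ∎

Thus $M^*$ can be enclosed to any accuracy. The case $K=0$ already gives

$$
\lambda_0\ge T^{(0)}_{00}=\log\frac{(1+\kappa)^2}{1+2\kappa},\qquad
\lambda_1\ge T^{(1)}_{00}=\frac{1+\kappa}{1+2\kappa}+\frac{\log(1+2\kappa)}{2\kappa}.\tag{3.9}
$$

## 4. Nonlinear dynamics near the exact solution

When $\operatorname{dist}(\psi)$ is small, choose $\vartheta$ so that $\int\phi\,e^{-i\vartheta}\psi>0$, and write

$$
e^{-i\vartheta}\psi=\phi+w,\qquad w=b\phi+u+iv,\qquad b\in\mathbb R,\quad u,v\in X.
$$

Then $\|w\|$ is comparable to $\operatorname{dist}(\psi)$. The identity $N[\psi]=(1+b)^2M+\int(u^2+v^2)$ gives

$$
|b|\le C\big(|N[\psi]-M|+\|w\|^2\big).\tag{4.1}
$$

### 4.1 Stability for $M<M^*$

By (3.1) and (3.5), $S[\psi]-S[\phi]\ge c\|w\|^2-Cb^2$ for small $w$, with $c>0$. Combining this with (4.1) and changing the constants,

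$$
\|w\|^2\le C\big(S[\psi]-S[\phi]+|N[\psi]-M|^2\big).
$$

The right side is conserved, and it is at most $C\operatorname{dist}(\psi(0))^2$. By continuity in time, data close to $\phi$ give global solutions with $\operatorname{dist}(\psi(t))\le C\operatorname{dist}(\psi(0))$.

### 4.2 Instability for $M>M^*$

**Normal modes.** The inequality $\langle u,u\rangle^2\le\langle Hu,u\rangle\langle H^{-1}u,u\rangle$ shows that, for large $C$, the form $\langle\mathcal Lu,u\rangle+C\langle H^{-1}u,u\rangle$ is equivalent to $\|u\|^2$ on $X$. The form $\langle H^{-1}u,u\rangle$ is compact and positive definite there. The spectral theorem gives a basis $e_j$ of $X$ and numbers $\nu_1\le\nu_2\le\dots\to\infty$ such that, with $h_j=H^{-1}e_j\in X$,

$$
\langle h_j,e_k\rangle=\delta_{jk},\qquad \langle\mathcal Le_j,u\rangle=\nu_j\langle h_j,u\rangle\quad(u\in X).
$$

By (3.5), $\nu_1<0$. Since $H\mathcal Le_1=\nu_1e_1$, the BdG equations have a mode growing like $e^{\sqrt{|\nu_1|}\,t}$.

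Put $\xi_j=\langle u,h_j\rangle$ and $\eta_j=\langle v,e_j\rangle$. Then $\langle\mathcal Lu,u\rangle=\sum\nu_j\xi_j^2$, and $\|u\|^2$ is comparable to $\sum(1+|\nu_j|)\xi_j^2$. Let $\xi_-,\eta_-$ collect the finitely many coordinates with $\nu_j<0$. Let $\xi_\circ,\eta_\circ$ collect those with $\nu_j=0$, if there are any.

**Initial data.** For small $\tau>0$, take $u=\tau e_1$ and $v=\frac12\tau\sqrt{|\nu_1|}\,h_1$, and fix the small number $b$ by $N[\psi]=M$. Then

$$
S[\psi]-S[\phi]=-\tfrac34|\nu_1|\tau^2+o(\tau^2)<0.
$$

Suppose that the solution satisfies $\|w(t)\|\le\varepsilon$ for all $t\ge0$. We derive a contradiction for a small $\varepsilon$ that does not depend on $\tau$. All $o(\cdot)$ terms below are uniform as $\varepsilon\to0$.

**Equations of motion.** By (4.1), $b=O(\|w\|^2)$. The phase $\vartheta(t)$ is $C^1$, and in the dual space of $\Sigma$,

$$
iw_t=(\dot\vartheta+2)(\phi+w)+\mathcal Lu+iHv+o(\|w\|).
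$$

Pairing the real part with $\phi$ gives $\dot\vartheta+2=O(\|w\|)$. Pairing the imaginary part with $h_j$ and the real part with $e_j$ then gives

$$
\dot\xi_j=\eta_j+o(\|w\|),\qquad\dot\eta_j=-\nu_j\xi_j+o(\|w\|).\tag{4.2}
$$

Conservation of $S$ and (3.1) give

$$
\sum_{\nu_j>0}\nu_j\xi_j^2+\langle Hv,v\rangle\le C|\xi_-|^2+o(\|w\|^2).
$$

Consequently

$$
\|w\|\le C(|\xi_-|+|\xi_\circ|),\qquad|\eta_-|+|\eta_\circ|\le C|\xi_-|+o(\|w\|).\tag{4.3}
$$

**A growing quantity.** For $0<\delta<1$ define

$$
P=\xi_-\cdot\eta_--\delta|\xi_\circ|^2,
$$

so that $P(0)>0$. While $P>0$, (4.3) gives $\delta|\xi_\circ|^2\le C|\xi_-|^2+o(\|w\|^2)$. If $\varepsilon$ is small in terms of $\delta$, it follows that

$$
\|w\|+|\xi_\circ|\le C\delta^{-1/2}|\xi_-|,\qquad|\eta_-|+|\eta_\circ|\le C|\xi_-|,
$$

with $C$ independent of $\delta$. Let $\nu$ be the smallest $|\nu_j|$ among the negative $\nu_j$. By (4.2),

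$$
\dot P\ge(\nu-C\sqrt\delta)\,|\xi_-|^2-o(\|w\|^2).
$$

Choosing first $\delta$ and then $\varepsilon$ small, we obtain $\dot P\ge\frac\nu2|\xi_-|^2\ge cP$ with $c>0$. So $P$ stays positive and grows exponentially. This contradicts $\|w\|\le\varepsilon$, and part 1 of the theorem is proved.

## 5. The crossover between the two instabilities

By (3.2) and the simplicity of the eigenvalues, $\lambda_0$ and $\lambda_1$ are real analytic in $\kappa>0$.

### 5.1 Translational stability

Write $u=\phi f\cos\alpha$ with $f$ radial. The identity $\langle H(\phi g),\phi g\rangle=\int\phi^2|\nabla g|^2$ and the change of variable $\sigma=r^2/p$ give

$$
\lambda_1=4\sup_f\frac{\int_0^\infty f^2e^{-\sigma}\,d\sigma}{\int_0^\infty(4\sigma f_\sigma^2+f^2/\sigma)\,e^{-p\sigma}\,d\sigma}.
$$

Only the denominator depends on $\kappa$, and it increases strictly with $\kappa$. The maximizer at a given $\kappa$ is an admissible trial function at every smaller $\kappa$. Hence $\lambda_1$ *is strictly decreasing on* $(0,\infty)$.

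### 5.2 Width stability

Let $\ell=0$ and $\kappa\ge e-1$. The positive eigenvector $x$ is, up to a positive factor, the limit of $\lambda_0^{-m}T^m(1,0,0,\dots)$ as $m\to\infty$. By Lemma 1, $x$ is nonincreasing.

The Hellmann–Feynman formula applied to (3.2) gives

$$
\frac{d}{d\kappa}\log\lambda_0=p\left(1-\frac{\int\sigma F^2e^{-\sigma}d\sigma}{\int F^2e^{-\sigma}d\sigma}\right),\qquad F=\sum_kx_kL_k(\sigma).
$$

Here $\sum kx_k^2=\int\sigma F_\sigma^2e^{-\sigma}d\sigma$ is finite, because $\phi F\in\Sigma$. We may therefore use the recurrence $\sigma L_k=(2k+1)L_k-(k+1)L_{k+1}-kL_{k-1}$ term by term:

$$
\frac{d}{d\kappa}\log\lambda_0=\frac{2p}{|x|^2}\sum_{k\ge1}k\,x_k(x_{k-1}-x_k).
$$

Every term is nonnegative. Some term is positive, since $x$ is positive and tends to zero. Hence $\lambda_0$ *is strictly increasing on* $[e-1,\infty)$.

### 5.3 Location of the crossover

For $\kappa\le e-1$, Lemma 2(a), Sec. 5.1 and (3.9) give

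$$
\lambda_0(\kappa)\le1<\tfrac35+\tfrac14\log5\le\lambda_1(2)<\lambda_1(\kappa).
$$

On $[e-1,\infty)$ the difference $\lambda_0-\lambda_1$ is strictly increasing, and it tends to infinity by (3.9). It therefore has exactly one zero $\kappa_c$. In Appendix B, Lemma 2 is applied to four small matrices to show that

$$
\begin{aligned}
\kappa=1+\sqrt2:&\quad\lambda_0\le1.005<1.007\le\lambda_1,\\
\kappa=5/2:&\quad\lambda_1\le1.005<1.007\le\lambda_0.
\end{aligned}\tag{5.1}
$$

This proves part 2.

## 6. Instability at the critical mass

Let $\kappa\ge\kappa_c$ and $M=M^*$. It suffices to prove instability in the invariant class of radial functions. Let $u=\phi F$ be the radial maximizer, with coefficients $c_n$ and $x_k$ as in (3.6). It satisfies $\mathcal Lu=\mu\phi$ for some real $\mu$.

We use Theorem 2 of Ohta [12], which in this setting reads as follows. Suppose that $E$ is $C^3$ on radial $\Sigma$, that $u\in X$ is nonzero and radial, and that $\mathcal Lu=\mu\phi$. Suppose that the second variation of $S$ is coercive on radial functions orthogonal to $\phi$, $i\phi$ and $u$ in the real $L^2$ product. Then the solution is orbitally unstable provided that

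$$
\tfrac12S'''[\phi](u,u,u)\ne3\mu\langle u,u\rangle.\tag{6.1}
$$

The energy is $C^3$ because $\kappa>2$. Coercivity follows from (3.5), the simplicity of $\lambda_0$ and compactness. It remains to check (6.1).

Write $I[G]=\int_0^\infty Ge^{-\sigma}d\sigma$, so that $I[F]=x_0$ and $I[F^2]=|x|^2$. Direct calculation gives

$$
\mu=-2\kappa A^{2\kappa}p\,x_0,\qquad\langle u,u\rangle=M\sum c_n^2,\qquad\tfrac12S'''[\phi](u,u,u)=-2\kappa(2\kappa+1)A^{2\kappa}Mp\,I[F^3].
$$

By (3.3), $\sum c_n^2\le\sum nc_n^2=|x|^2/\lambda_0$. It is therefore enough to prove

$$
\frac{2\kappa+1}3\,\lambda_0\,I[F^3]>x_0|x|^2.\tag{6.2}
$$

Askey and Gasper [13] proved that $\int_0^\infty L_i(t)L_j(t)L_k(t)e^{-2t}dt\ge0$ for all $i,j,k$. Apply (3.4) with $2p<1$ in place of $p$. It shows that $L_n(s)$ is a nonnegative combination of the polynomials $L_k(\sigma/2)$, with coefficient $(1-2p)^n$ for $k=0$. Since $c_n\ge0$, it follows that

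$$
I[(F-z)^3]\ge0,\qquad z=\sum_{n\ge1}c_n(1-2p)^n.
$$

The passage from finite sums to the series is justified by the embedding $\Sigma\subset L^3$ and the bound $e^{-\sigma}\le e^{-3s/2}$.

Since $x_0=\sum c_nq^n$, the ratio $\zeta=z/x_0$ lies in $(0,1)$. Expanding the cube and using $x_0^2\le|x|^2$ gives

$$
I[F^3]\ge3z|x|^2-3z^2x_0+z^3\ge x_0|x|^2\big[1-(1-\zeta)^3\big].
$$

Next, $c_n=y_n/(n\lambda_0)$, and $y=Bx$ is nonincreasing by Sec. 5.2 and Lemma 1. Apply Chebyshev's sum inequality, with weights $q^n/n$, to the nonincreasing sequences $y_n$ and $((1-2p)/q)^n$:

$$
\zeta\ge\frac{\sum(1-2p)^n/n}{\sum q^n/n}=1-\frac{\log2}{\log(1+\kappa)}.
$$

For $\kappa\ge1+\sqrt2$ this gives $(1-\zeta)^3<0.18$. In the same range $(2\kappa+1)/3>1.94$, and $\lambda_0\ge\log2>0.69$ by (3.9). Since $1.94\times0.69\times0.82>1$, inequality (6.2) holds. This proves part 3.

## 7. Particular values of $\kappa$

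### 7.1 $\kappa=1/2,\ 1,\ 3/2$ and $2$

These exponents are below $\kappa_c$, so $\lambda_1$ determines the threshold. By Lemma 2 it lies between the largest eigenvalues of the $2\times2$ matrices $T^{[1]}$ and $\widehat T^{[1]}$. The positive eigenvector of $\widehat T^{[1]}$ is nonincreasing because $\rho_0\ge\rho_1$. The last column of the table lists the masses used in [1] to illustrate the small oscillation regime of the 4CC approximation.

| $\kappa$ | $\lambda_1$ lies in | $M^*$ lies in | $M_{\rm t}$ | Mass used in [1] |
|---|---|---|---|---|
| $1/2$ | $(1.468,\ 1.483)$ | $(51.4,\ 52.5)$ | $63.6$ | $50$: stable |
| $1$ | $(1.254,\ 1.285)$ | $(9.7,\ 10.1)$ | $12.6$ | $11$: unstable |
| $3/2$ | $(1.131,\ 1.175)$ | $(6.2,\ 6.5)$ | $8.1$ | $7$: unstable |
| $2$ | $(1.050,\ 1.102)$ | $(5.1,\ 5.4)$ | $6.7$ | $4$: stable |

### 7.2 Instability without blowup at $\kappa=1$

In the 4CC dynamics of [1], the translational instability leads to blowup when $\kappa=1$. For the NLSE this is not always so.

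Beckner's sharp Hausdorff–Young inequality [16] gives $\|\psi\|_{L^4}^4\le\frac4{27\pi^2}\|\hat\psi\|_{L^{4/3}}^4$ for the unitary Fourier transform. Hölder's inequality gives $\|\hat\psi\|_{L^{4/3}}^4\le\pi\|\psi\|_{H^1}^4$. Optimizing over dilations yields $\|\psi\|_{L^4}^4\le\frac{16}{27\pi}N[\psi]\int|\nabla\psi|^2$, and so

$$
E[\psi]\ge\Big(1-\frac{8N[\psi]}{27\pi}\Big)\int|\nabla\psi|^2+\int r^2|\psi|^2 .
$$

Now $M^*(1)<10.1$, while $27\pi/8>10.6$. For $M^*<M<27\pi/8$ the Gaussian is therefore unstable, yet every solution starting near it is global and bounded in $\Sigma$.

### 7.3 Large $\kappa$

Lemma 2(b) with $K=0$ gives $\lambda_0=\log\kappa+O(1)$. Hence $(M^*/\pi)^\kappa\sim2/\log\kappa$, whereas (1.1) gives $(M_{\rm w}/\pi)^\kappa\to2$.

By (2.3), $M^*<\pi$ whenever $\lambda_0>2+2/\kappa$. At $\kappa=16$, (3.9) gives $\lambda_0\ge\log(289/33)>2.16>2+2/16$. The bound (3.9) for $\lambda_0$ increases with $\kappa$, so $M^*<\pi$ for all $\kappa\ge16$.

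In the other direction, Lemma 2(a) gives $(\pi/M^*)^\kappa<\max\big(1,\tfrac12\log(1+\kappa)\big)$. By concavity of the logarithm, and since $\log(\pi/3)>1/24$,

$$
\tfrac12\log(1+\kappa)\le\tfrac12\log12+\frac{\kappa-11}{24}<1+\frac\kappa{24}<\Big(\frac\pi3\Big)^\kappa.
$$

Thus $M^*>3$ for every $\kappa$. Together with Sec. 3.2, this proves part 4.

## 8. Conclusions

The trapped Gaussian has a single sharp threshold, Eq. (2.3), separating nonlinear stability from nonlinear instability. The masses given by Derrick's theorem are one-term trial values for it, and they always overestimate it. They describe the crossover well: there is exactly one, and $\kappa_c$ exceeds $1+\sqrt2$ by less than four percent. They fail at large $\kappa$, where the true threshold drops below $\pi$.

For $\kappa\ge\kappa_c$ the set of stable masses is exactly $0<M<M^*$. For $\kappa<\kappa_c$ we have not decided the single value $M=M^*$, where the cubic term vanishes by symmetry. Nor have we determined when the instability ends in blowup.

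## Appendix A. Extension to arbitrary dimension and profile

Let $d\ge1$ and $\kappa>0$, with $\kappa<2/(d-2)$ if $d\ge3$. Let $V_0\ge0$ be smooth, tend to infinity, and have bounded derivatives of every order at least two. Let $\chi>0$ be the normalized ground state of $-\nabla^2+V_0$, with eigenvalue $\omega$. Then $\phi=\sqrt M\chi$ gives an exact solution $e^{-i\omega t}\phi$ in the potential $V=V_0+\phi^{2\kappa}$.

Take $\Sigma$ to be the form domain of $H=-\nabla^2+V_0-\omega$, and put $S=E-\omega N$. The argument of Sec. 4 uses only four facts:

- the equation is locally well posed in $\Sigma$ [14, Sec. 9.2];
- the energy is $C^2$ on $\Sigma$;
- the profile $\chi$ is bounded;
- $H\ge0$ has compact resolvent, and its kernel is spanned by $\phi$.

All four hold here. Part 1 of the theorem is therefore valid with

$$
M^*=\left[2\kappa\sup_{0\ne u\perp\chi}\frac{\int\chi^{2\kappa}u^2}{\langle Hu,u\rangle}\right]^{-1/\kappa}.
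$$

For the Gaussian, $V_0=r^2$, the calculation of Sec. 3.2 applies with $L_n^{(a-1)}$, where $a=\ell+d/2$. When $d=1$, $\ell$ denotes parity. The result is (2.3) with $\pi^{d/2}$ in place of $\pi$, with weights $\beta_k=\binom{k+a-1}k$, and with

$$
T^{(\ell)}_{jk}=\sum_{n\ge1-\ell}\frac1{n+\ell/2}\binom{n+a-1}{n-j}\binom nkp^{j+k+a-1}q^{2n-j-k}.
$$

## Appendix B. Matrix entries and proof of (5.1)

For $\ell=0$, put $\theta=\kappa/(1+2\kappa)$. Summing (2.2) gives

$$
\sum_{j,k}T_{jk}a^jb^k=-\log[1-(q+pa)(q+pb)]=T_{00}-\log[1-\theta(a+b)-(1-2\theta)ab].
$$

Hence, for $(j,k)\ne(0,0)$,

$$
T^{(0)}_{jk}=\sum_{m=0}^{\min(j,k)}\frac{(j+k-m-1)!}{m!\,(j-m)!\,(k-m)!}\,\theta^{j+k-2m}(1-2\theta)^m.
$$

The row sums are given in (3.8). For $\ell=1$,

$$
T^{(1)}_{jk}=\frac{p\,\kappa^{-j-k}}{j+1}\sum_{n\ge0}\Big(1+\frac1{2n+1}\Big)\binom nj\binom nkq^{2n},\qquad
\rho_j=\frac{p\,\kappa^{-j}}{j+1}\sum_{n\ge0}\Big(1+\frac1{2n+1}\Big)\binom njq^n.
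$$

These are finite combinations of $m_i=\sum n^iz^n$ and $t_i=\sum n^iz^n/(2n+1)$, at $z=q^2$ and $z=q$ respectively. The $m_i$ are rational in $z$, and

$$
t_0=\frac{\operatorname{artanh}\sqrt z}{\sqrt z},\qquad t_{i+1}=\frac{m_i-t_i}2.
$$

Each entry below is correct to within $10^{-4}$, and the stated inequalities hold with this error allowed for.

At $\kappa=1+\sqrt2$, for $\ell=0$ and $\ell=1$ respectively,

$$
\widehat T^{[3]}=\begin{pmatrix}.6931&.4142&.0858&.0348\\.4142&.3431&.1421&.1005\\.0858&.1421&.1177&.1543\\.0237&.0589&.0732&.1776\end{pmatrix},\qquad
T^{[2]}=\begin{pmatrix}.9509&.2884&.1114\\.1442&.1712&.1134\\.0371&.0756&.0800\end{pmatrix}.
$$

The first satisfies $\widehat T^{[3]}\xi\le1.005\,\xi$ for $\xi=(1,\ .69,\ .225,\ .1)$. The second satisfies $T^{[2]}\xi\ge1.007\,\xi$ for $\xi=(1,\ .179,\ .054)$.

At $\kappa=5/2$, for $\ell=1$ and $\ell=0$ respectively,

$$
\widehat T^{[3]}=\begin{pmatrix}.9417&.2881&.1121&.0770\\.1440&.1697&.1129&.1315\\.0374&.0752&.0794&.1630\\.0113&.0322&.0469&.1708\end{pmatrix},\qquad
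T^{[2]}=\begin{pmatrix}.7138&.4167&.0868\\.4167&.3403&.1418\\.0868&.1418&.1170\end{pmatrix}.
$$

The first satisfies $\widehat T^{[3]}\xi\le1.005\,\xi$ for $\xi=(1,\ .185,\ .061,\ .025)$. The second satisfies $T^{[2]}\xi\ge1.007\,\xi$ for $\xi=(1,\ .665,\ .2)$. Parts (b) and (c) of Lemma 2 now give (5.1).
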